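\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\sH}{\mathsf H}
\newcommand{\pt}{\mathsf p}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{\textbf{\Large Hodge integrals and the uniqueness\\ of the refined topological vertex}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gromov--Witten theory of toric Calabi--Yau threefolds can be deformed by inserting the exponential of any universal descendent class. These deformations are classified by their behaviour on the resolved conifold. A deformation is determined by its conifold partition function. Its Yukawa coupling is algebraic, as flop invariance requires, precisely when it is a twist by Hodge classes. If a deformation is trivial at Calabi--Yau weights and rigid on the conifold, then it is given by quintuple Hodge integrals satisfying the Calabi--Yau condition, up to changes of variables and two explicit classical factors. In this sense the refined topological vertex is the only rigid refinement of the topological vertex. The main tool is the algebraic independence of polylogarithms.
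\end{abstract}

\section{Introduction}

Let $\Mb_{g,n}$ be the moduli space of stable curves, $\psi_i$ its cotangent classes, and $\mathbb E$ the Hodge bundle. Write $\lambda_j=c_j(\mathbb E)$ and
\[
\Lambda(w)=w^g-\lambda_1w^{g-1}+\dots+(-1)^g\lambda_g .
\]
Torus localization \cite{GP} builds the Gromov--Witten theory of a toric variety of dimension $m$ out of the Hodge integrals
\[
\int_{\Mb_{g,n}}\frac{\Lambda(w_1)\cdots\Lambda(w_m)}{\prod_{i=1}^n(z_i-\psi_i)} ,
\]
where $w_1,\dots,w_m$ are the tangent weights at a fixed point. When $m=3$ and $w_1+w_2+w_3=0$, the integrals that occur are evaluated by the topological vertex of Aganagic, Klemm, Mari\~no and Vafa \cite{AKMV}. This was established by Li, Liu, Liu and Zhou \cite{LLLZ} together with Maulik, Oblomkov, Okounkov and Pandharipande \cite{MOOP}. Nakatsu and Takasaki \cite{NT} gave a fermionic proof of the last step.

The topological vertex has a deformation, the refined vertex \cite{IKV}. Nekrasov and Okounkov \cite{NO} derived it from $K$-theoretic counts of sheaves. The property that makes these counts useful is \emph{rigidity}: for a proper moduli space they depend on the three weights only through $\kappa=w_1+w_2+w_3$. Brini and Schuler \cite{BS} conjectured that the same counts are the Gromov--Witten invariants of the fivefold $X\times\CC^2$, and hence are built from quintuple Hodge integrals. They proved this for the resolved conifold with a special torus action. Further cases and conjectures are found in \cite{Sch,GPS}.

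These works construct one refinement. They do not say whether there are others, and candidates abound. One may insert any number of Hodge classes, any genus of the virtual tangent bundle, or any multiplicative tautological class. For characteristic numbers of manifolds the corresponding question has classical answers. Elliptic genera are singled out by rigidity \cite{Och,BT,Kr}, and also, by a theorem of Totaro \cite{Tot}, by invariance under flops.

The aim of this paper is to prove analogues of both characterizations for curve counting. We allow all universal multiplicative descendent insertions, and test them on the resolved conifold alone. The flop test leaves only the twists by Hodge classes. The rigidity test leaves only two extra Hodge classes, whose weights complete $w_1,w_2,w_3$ to five weights of sum zero. Thus both the dimension five and the Calabi--Yau condition are forced.

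The reason why one threefold suffices is transcendental. The genus zero descendents of the conifold are multiple polylogarithms, and they satisfy very few algebraic relations. The relations that do hold turn out to be the genus zero part of Mumford's formula for $\ch(\mathbb E)$.

We now give precise statements.

\subsection{Multiplicative theories}

Throughout, $X$ is a nonsingular quasi-projective toric Calabi--Yau threefold, covered by the charts $\CC^3$ around its fixed points. We work equivariantly with respect to the full three-dimensional torus. A fixed point $v$ has a class $\pt_v$ and tangent weights $w^v=(w^v_1,w^v_2,w^v_3)$. Their product is denoted by $e_v$. Their sum $\kappa$ does not depend on $v$.

For a polynomial $D$ in the descendents $\tau_k(\pt_v)$, put
\[
Z(X\,|\,D)=\sum_{g,\beta}u^{2g-2}Q^\beta\,\langle D\rangle'_{g,\beta}.
\]
The bracket is the integral, defined by localization, over stable maps from possibly disconnected curves with no contracted connected component. The empty curve is included.

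Let $\kk=\CC((u))$. Let $c_1,c_2,c_3$ be the elementary symmetric functions of three weights, so that $c_1=\kappa$. Consider the graded ring
\[
\cD=\kk[c_1,c_2,c_3][\tau_0,\tau_1,\dots],\qquad \deg c_i=i,\quad\deg\tau_k=k+2 .
\]
Let $\cD_N$ consist of the homogeneous elements of degree $N+3$ that vanish at $\tau=0$. An element $\delta\in\cD_N$ defines, on every $X$, the descendent
\begin{equation}
\delta(X)=\sum_v\frac1{e_v}\,\delta\bigl(w^v;\tau_0(\pt_v),\tau_1(\pt_v),\dots\bigr).
\end{equation}
For a monomial $\delta=\gamma\,\tau_{k_1}\cdots\tau_{k_r}$, this is the usual descendent of the characteristic class $\gamma$ placed on the small diagonal of $X^r$. Its invariants have degree $N$ in the weights, and we say that $\delta$ has \emph{order} $N$.

An \emph{insertion} is a formal sum $\Phi=\sum_{N\ge1}\Phi_N$ with $\Phi_N\in\cD_N$. It defines the \emph{multiplicative theory}
\begin{equation}
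Z^\Phi(X)=Z\bigl(X\,|\,\exp\Phi(X)\bigr).
\end{equation}
We show in Section 2 that these theories include all Hodge twists and all multiplicative descendent theories of stable pairs.

Let $X_0$ be the total space of $\mathcal O(-1)^{\oplus2}\to\mathbb P^1$. Its two fixed points have weights
\begin{equation}
w^0=(s,x,y),\qquad w^\infty=(-s,x+s,y+s),\qquad \kappa=s+x+y .
\end{equation}
Put $F^\Phi=\log Z^\Phi(X_0)$ and $\theta=Q\,\partial/\partial Q$. We expand such series first by degree in the weights and then in $u$. Their \emph{coefficients} lie in $\KK[[Q]]$, where $\KK=\CC(s,x,y)$. A coefficient is \emph{algebraic} if it is algebraic over $\KK(Q)$.

\begin{theorem}\label{thm:test}
If two insertions satisfy $F^\Phi=F^{\Phi'}$, then $Z^\Phi(X)=Z^{\Phi'}(X)$ for every $X$.
\end{theorem}

\subsection{Hodge twists and the flop}

The even components $\ch_{2k}(\mathbb E)$, $k\ge1$, vanish \cite{Mum}. Hence a general multiplicative Hodge class has the form
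\[
\sH_h=\exp\Bigl(\sum_{k\ge1}h_k\ch_{2k-1}(\mathbb E)\Bigr).
\]
Take parameters $h_k,b\in\kk[[\kappa]]$ and $\lambda\in u\,(1+\kappa\,\kk[[\kappa]])$. Take also $\gamma\in\kk[[c_1,c_2,c_3]]$ with no terms of degree less than $2$. Define
\begin{equation}\label{model}
Z(X;\lambda,h,\gamma,b)=\sum_{g,\beta}\lambda^{2g-2}Q^\beta
\Bigl\langle \sH_h\,\exp\bigl((\gamma\tau_0+b\tau_0^2)(X)\bigr)\Bigr\rangle'_{g,\beta}.
\end{equation}

The parameters $\gamma$ and $b$ are classical. On a torus-fixed locus with total degrees $d_1,d_2,d_3$ along the three edges at $v$, the class $\tau_0(\pt_v)$ is the scalar $e_v\sum_id_i/w^v_i$. Thus $\gamma$ shifts the K\"ahler parameters of the edges, and $b$ contributes a Gaussian factor in their degrees. Adding a function of $\kappa$ to $\gamma$ has no effect.

Flop invariance in Gromov--Witten theory \cite{LR} compares the two resolutions of the conifold by continuing the Yukawa coupling $\theta^3F$ as a rational function from $Q=0$ to $Q=\infty$. Even a weak form of this requirement is very restrictive.

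\begin{theorem}\label{thm:flop}
For an insertion $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(i)] All coefficients of $\theta^3F^\Phi$ are algebraic.
\item[(ii)] There are $\lambda,h,\gamma$ such that $Z^\Phi(X)=Z(X;\lambda,h,\gamma,0)$ for every $X$.
\end{enumerate}
\end{theorem}

\subsection{Rigidity and quintuple Hodge integrals}

We call $\Phi$ a \emph{refinement} if it is divisible by $c_1$. At $\kappa=0$ a refinement reduces to the ordinary theory, which the topological vertex computes. A series attached to $X_0$ is \emph{rigid} if it depends on $s,x,y$ only through $\kappa$.

Let $\varepsilon_\pm$ satisfy $\varepsilon_++\varepsilon_-=-\kappa$, and put $\nu=1/(\varepsilon_+\varepsilon_-)$. If $\xi_j$ are the Chern roots of $\mathbb E$, then
\begin{equation}\label{quint}
\frac{\Lambda(\varepsilon_+)\Lambda(\varepsilon_-)}{(\varepsilon_+\varepsilon_-)^g}
=\prod_j\bigl(1+\nu\,\xi_j(\xi_j+\kappa)\bigr)=\sH_{h(\nu)},
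\end{equation}
where
\[
h_k(\nu)=-(2k-2)!\,\bigl(\varepsilon_+^{1-2k}+\varepsilon_-^{1-2k}\bigr)\in\kappa\,\mathbb Q[\kappa,\nu],
\qquad h_1(\nu)=\kappa\nu .
\]
The vertex weights of this twist are quintuple Hodge integrals with
\[
w_1+w_2+w_3+\varepsilon_++\varepsilon_-=0 .
\]
Our main result says that there is essentially no other rigid refinement.

\begin{theorem}\label{thm:rigid}
For a refinement $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F^\Phi$ is rigid.
\item[(ii)] There are $\lambda$, $\nu\in\kk[[\kappa]]$ and $a,b\in\kappa\,\kk[[\kappa]]$ such that, for every $X$,
\[
Z^\Phi(X)=Z(X;\lambda,h(\nu),a\,c_2,b).
\]
\end{enumerate}
Every such choice of $\lambda,\nu,a,b$ comes from a refinement.
\end{theorem}

In particular, the dimension of the auxiliary space cannot be changed.

\begin{corollary}\label{cor}
Let $\varepsilon_1,\dots,\varepsilon_n$ be units of $\CC[[\kappa]]$ that cancel in opposite pairs at $\kappa=0$. Twist the theory by $\prod_j\Lambda(\varepsilon_j)/\varepsilon_j^g$, as for the target $X\times\CC^n$. The result is rigid on $X_0$ if and only if, after all pairs $\{\varepsilon,-\varepsilon\}$ are deleted, either no weight remains or exactly two remain and their sum is $-\kappa$.
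\end{corollary}

The proof of Theorem \ref{thm:rigid} has to show that the twist \eqref{quint} is rigid. We do this by applying Theorem \ref{thm:flop} to the $K$-theoretic theory. Along the way one obtains the identity proposed in \cite{BS} for toric $X$ (Theorem \ref{thm:K}).

\begin{remark}
The classification concerns formal deformations of the ordinary theory. Theorem \ref{thm:flop} uses only a necessary condition for flop invariance. In Theorem \ref{thm:rigid}, rigidity on the conifold does not remove $a$ and $b$, and we do not decide whether other threefolds do.
\end{remark}

\subsubsection*{Organization of the article}

Section 2 rewrites Hodge twists and stable pair theories as multiplicative theories. Section 3 studies the conifold, and ends with the first-order form of the three theorems (Proposition \ref{prop:linear}). Theorems \ref{thm:test} and \ref{thm:flop} are proved in Section 4. Section 5 identifies the Hodge twist that corresponds to the $K$-theoretic theory, and proves Theorem \ref{thm:rigid} and Corollary \ref{cor}.

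\section{Descendent representations of partition functions}

\subsection{Hodge classes}

Let $\mathcal Z(t)$ be the partition function with the class $\sH_h$ and the descendent $\exp\sum_{v,l}t^v_l\,\tau_l(\pt_v)/e_v$ inserted. The contracted connected components at $v$, which $\mathcal Z$ omits, have free energy $\mathcal G(w^v;t^v)/e_v$, where
\[
\mathcal G(w;t)=\sum_{2g-2+n>0}\frac{u^{2g-2}}{n!}\int_{\Mb_{g,n}}
\Lambda(w_1)\Lambda(w_2)\Lambda(w_3)\,\sH_h\prod_{i=1}^n\sum_lt_l\psi_i^l .
\]
Note that $\mathcal G$ is polynomial in the weights. Faber and Pandharipande \cite{FP} turned Mumford's formula into a differential equation for the total partition function. After division by the degree zero part it reads
\begin{equation}\label{FP}
\begin{aligned}
\frac{\partial\mathcal Z}{\partial h_k}=\frac{B_{2k}}{(2k)!}\sum_v\Bigl[\,
&\partial_{2k}-\sum_lt_l\,\partial_{l+2k-1}\\
&+u^2\!\!\sum_{i+j=2k-2}\!\!(-1)^i\Bigl(\frac{e_v}2\,\partial_i+(\partial_i\mathcal G)\Bigr)\partial_j\Bigr]\mathcal Z .
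\end{aligned}
\end{equation}
Here $t_l=t^v_l$ and $\partial_l=\partial/\partial t^v_l$. Setting $t=h=0$, we see that a single class $\ch_{2k-1}(\mathbb E)$ has the same integrals as $M_k(X)$, where
\begin{equation}\label{Mk}
M_k=\frac{B_{2k}}{(2k)!}\Bigl[\tau_{2k}+u^2\!\!\sum_{i+j=2k-2}\!\!(-1)^i\Bigl(\frac{\tau_i}2+\partial_i\mathcal G\big|_{t=h=0}\Bigr)\tau_j\Bigr]\in\cD_{2k-1}.
\end{equation}
Only genera $g\ge1$ contribute to $\partial_i\mathcal G|_{t=h=0}$, so it has no pole in $u$.

Put $\mu=1-u/\lambda$. Each homogeneous term of $h_k,\mu,\gamma,b$ is given the order of the corresponding term in \eqref{Philin} below. All these orders are positive.

\begin{proposition}\label{prop:hodge}
There is an insertion $\Phi(\lambda,h,\gamma,b)$ whose partition function is \eqref{model} for every $X$. It has the form
\begin{equation}\label{Philin}
\Phi(\lambda,h,\gamma,b)=\sum_kh_kM_k+\mu\tau_1+\gamma\tau_0+b\tau_0^2+\cdots,
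\end{equation}
where the order $N$ part of the omitted terms depends only on the terms of the parameters of order less than $N$. If $h$, $\gamma$ and $b$ are divisible by $\kappa$, it is a refinement.
\end{proposition}

\begin{proof}
By the dilaton equation, \eqref{model} equals $Z(X\,|\,\sH_h\exp\Phi^{(1)}(X))$ with
\[
\Phi^{(1)}=\mu\tau_1+(1-\mu)\gamma\tau_0+(1-\mu)^2b\tau_0^2 .
\]
We look for insertions $\Phi^{(r)}$ such that $Z(X\,|\,\sH_{rh}\exp\Phi^{(r)}(X))$ is independent of $r$. Then $\Phi^{(0)}$ is the required insertion.

A descendent is evaluated by replacing $\tau_l(\pt_v)$ with $e_v\partial_l$, applying the result to $\mathcal Z$, and setting $t=0$. Under this pairing the operator in \eqref{FP} at $v$ is adjoint to $c_3^{-1}\mathsf D_k$, where
\[
\mathsf D_k=\frac{B_{2k}}{(2k)!}\Bigl[\tau_{2k}-\sum_l\tau_{l+2k-1}\hat t_l
+u^2\!\!\sum_{i+j=2k-2}\!\!(-1)^i\tau_j\Bigl(\frac{\tau_i}2+(\partial_i\mathcal G)(\hat t\,)\Bigr)\Bigr]
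\]
and $\hat t_l=c_3\,\partial/\partial\tau_l$. It is therefore enough to solve
\begin{equation}\label{flow}
\frac{d\Phi^{(r)}}{dr}=-\sum_kh_k\,e^{-\Phi^{(r)}/c_3}\,\mathsf D_k\,e^{\Phi^{(r)}/c_3},
\end{equation}
with $h$ replaced by $rh$ in $\mathcal G$.

Conjugation by $e^{\Phi/c_3}$ turns $\hat t_l$ into $\hat t_l+\partial\Phi/\partial\tau_l$. So the right side of \eqref{flow} is polynomial in $c_1,c_2,c_3$, and it vanishes at $\tau=0$. It consists of $-\sum_kh_kM_k$ and of terms containing at least one further factor $h$ or $\Phi^{(r)}$. By homogeneity, the order of a term is the sum of the orders of its factors $h$ and $\Phi^{(r)}$. Only finitely many terms have a given order, because each $\Phi^{(r)}_N$ is a polynomial. Hence \eqref{flow} can be integrated order by order, polynomially in $r$. The last two assertions follow from the form of the equation.
\end{proof}

\subsection{Stable pairs}

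Let $P_n(X,\beta)$ be the moduli space of stable pairs, with universal sheaf $\mathbb F$. On this space $\tau_k(\pt_v)$ denotes the restriction of $\ch_{k+2}(\mathbb F)$ to $v$. Put
\[
Z_P(X\,|\,D)=\sum_{n,\beta}q^nQ^\beta\int_{[P_n(X,\beta)]^{\vir}}D .
\]
We use the descendent correspondence of Pandharipande and Pixton \cite[Theorems 3 and 7]{PP} in the following form. Each coefficient of $Q^\beta$ in $Z_P$ is rational in $q$. There is a degree-preserving $\kk[c_1,c_2,c_3]$-linear map $\mathsf K:\cD\to\cD$ of the form
\begin{equation}\label{PP}
\mathsf K(\tau_{k_1}\cdots\tau_{k_n})=\sum_{\mathcal P}\prod_{S\in\mathcal P}c_3^{|S|-1}\,K_{(k_i)_{i\in S}} .
\end{equation}
Here $\mathcal P$ runs over the set partitions of $\{1,\dots,n\}$, and the $K_{(k_i)}$ are universal elements of $\cD$ that vanish at $\tau=0$. If $D_v\in\cD$ is placed at $v$, then
\[
Z_P\Bigl(X\,\Big|\prod_vD_v\Bigr)=Z\Bigl(X\,\Big|\prod_v\mathsf K(D_v)\Bigr)\qquad\text{at } q=-e^{iu}.
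\]
From now on this substitution is understood.

\begin{proposition}\label{prop:pairs}
For every insertion $\Psi$ there is an insertion $\Phi$ such that $Z_P(X\,|\,\exp\Psi(X))=Z^\Phi(X)$ for every $X$. If $\Psi$ is a refinement, so is $\Phi$.
\end{proposition}

\begin{proof}
By \eqref{PP}, $\mathsf K(e^{\Psi/c_3})$ is a sum over bipartite graphs. The nodes of one kind are the factors $\Psi/c_3$, those of the other kind are the blocks $S$, and the edges are the variables $\tau_k$. The logarithm of this sum is the sum over connected graphs. A graph with $E$ edges and $V$ nodes carries the factor $c_3^{E-V}$, and $E-V\ge-1$ if it is connected. The logarithm is therefore $\Phi/c_3$ for an insertion $\Phi$, each term of which contains a factor $\Psi$.
\end{proof}

An important example is the theory of Nekrasov and Okounkov. With all weights multiplied by $u$, virtual Riemann--Roch expresses it as
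\begin{equation}\label{ZK}
Z^K(X)=\sum_{n,\beta}q^nQ^\beta\int_{[P_n(X,\beta)]^{\vir}}\widehat A(uT^{\vir}),
\end{equation}
where $\widehat A(uT^{\vir})$ is the multiplicative class of $(uz/2)/\sinh(uz/2)$. We have
\[
\ch T^{\vir}=\sum_v\frac{\operatorname{td}(w^v)}{e_v}
\Bigl[1-\Bigl(1-\sum_k\tau_k(\pt_v)\Bigr)\Bigl(1-\sum_k(-1)^k\tau_k(\pt_v)\Bigr)\Bigr].
\]
Since $\log\widehat A$ is linear in the components of the Chern character, Proposition \ref{prop:pairs} shows that $Z^K$ is a multiplicative theory. Its value on the conifold is known \cite{IKV,NO,Arb}:
\begin{equation}\label{FK}
\log Z^K(X_0)=\sum_{d\ge1}\frac{Q^d}{2d\,\bigl(\cosh(du\kappa/2)-\cos du\bigr)} .
\end{equation}

\section{The resolved conifold and polylogarithms}

Put $P=xy$ and $P'=(x+s)(y+s)=P+s\kappa$. Then $e_0=sP$ and $e_\infty=-sP'$. By the divisor equation, in the absence of higher descendents, $\tau_0(\pt_0)$ and $\tau_0(\pt_\infty)$ act on the partition function as $P\theta$ and $P'\theta$. Hence
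\begin{equation}\label{classical}
(\gamma\tau_0)(X_0)=\bar\gamma\,\theta,\qquad \tau_0^2(X_0)=-\kappa\,\theta^2,\qquad
\bar\gamma=\frac{\gamma(w^0)-\gamma(w^\infty)}{s}.
\end{equation}
For example, $\bar c_2=\kappa$.

\begin{proposition}\label{prop:reflect}
Let $C$ be a symmetric polynomial in three variables. If $C(w^\infty)=C(w^0)$, then $C$ is a polynomial in $\kappa$. If $C(w^\infty)=-C(w^0)$, then $C=0$.
\end{proposition}

\begin{proof}
Combine the hypothesis with a transposition. Up to the given sign, $C$ is then invariant under
\[
(w_1,w_2,w_3)\mapsto(-w_1,\kappa-w_2,\kappa-w_3).
\]
By symmetry the same holds for $(w_1,w_2,w_3)\mapsto(\kappa-w_1,-w_2,\kappa-w_3)$. The composite of the two maps is the translation by $\kappa\,(1,-1,0)$. So $C$ is invariant under this translation and its permutations. Being a polynomial, it depends on $\kappa$ only. This proves both claims.
\end{proof}

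\subsection{Genus zero descendents}

The multiple polylogarithm
\[
\Li_{k_1,\dots,k_r}=\sum_{d_1>\dots>d_r\ge1}\frac{Q^{d_1}}{d_1^{k_1}\cdots d_r^{k_r}}
\]
has \emph{weight} $\sum_i k_i$ and \emph{depth} $r$. It is \emph{admissible} if $k_1\ge2$.

These series and $1$ form a basis of an algebra under the shuffle product. This algebra is graded by weight and by depth, and products of admissible series are sums of admissible series. It is a polynomial ring whose generators include $\Li_1,\Li_2,\dots$ and are algebraically independent over $\CC(Q)$; see \cite{MPH}. Consequently the multiple polylogarithms and $1$ are linearly independent over the algebraic closure of $\KK(Q)$.

\begin{proposition}\label{prop:Li}
Let $G$ be a $\KK$-linear combination of multiple polylogarithms of positive depth. If $\theta^2G$ is algebraic, then $G\in\KK\Li_1+\KK\Li_2$.
\end{proposition}

\begin{proof}
Put $\rho=Q/(1-Q)$. For a possibly empty index $\mathbf k$ and $m\ge3$,
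\begin{gather*}
\theta^2\Li_{1,\mathbf k}=(\theta\rho)\Li_{\mathbf k}+\rho\,\theta\Li_{\mathbf k},\\
\theta^2\Li_{2,\mathbf k}=\rho\Li_{\mathbf k},\qquad
\theta^2\Li_{m,\mathbf k}=\Li_{m-2,\mathbf k}.
\end{gather*}
Let $n$ be the highest weight in $G$. If $n\ge2$, the terms of weight $n-1$ in $\theta^2G$ show that no index of weight $n$ in $G$ begins with $1$. If $n\ge3$, consider next the terms of weight $n-2$. Since $1,\rho,\theta\rho$ are linearly independent, all indices of weight $n$ are absent from $G$, which is a contradiction.
\end{proof}

Let $f^v_k=\sum_{d\ge1}Q^d\langle\tau_k(\pt_v)\rangle_{0,d}$ be the genus zero one-point functions. The mirror theorem \cite{Giv98} gives
\begin{equation}\label{J}
1+\sum_{k\ge0}\frac{f^0_k}{z^{k+2}}
=\sum_{d\ge0}Q^d\,\frac{\prod_{j=0}^{d-1}(x-jz)(y-jz)}{\prod_{j=1}^djz\,(jz+s)} ,
\end{equation}
and the same formula with $w^\infty$ in place of $w^0$ gives $f^\infty_k$. As in Ohno and Zagier \cite{OZ}, the terms with $d\ge1$ can be written as
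\[
\frac{P\,Q^d}{dz\,(dz+s)}\prod_{j=1}^{d-1}\Bigl(1-\frac{\kappa}{jz}+\frac{P'}{jz\,(jz+s)}\Bigr).
\]
Expanding in $1/z$, we find that $f^v_k$ is a combination of admissible polylogarithms of weight $k+2$, and that
\begin{equation}\label{depth}
f^0_k=P(-s)^k\Li_{k+2}+\cdots,\qquad f^\infty_k=P's^k\Li_{k+2}+\cdots,
\end{equation}
where the dots have depth at least two. In particular,
\begin{equation}\label{low}
\begin{aligned}
f^0_0&=P\Li_2, & f^0_1&=-P\,(s\Li_3+\kappa\Li_{2,1}),\\
f^\infty_0&=P'\Li_2, & f^\infty_1&=-P'(-s\Li_3+\kappa\Li_{2,1}).
\end{aligned}
\end{equation}

\subsection{Hodge integrals on the conifold}

Call $G\in\KK[[Q]]$ \emph{elementary} if $\theta G$ is algebraic. The series $\Li_2$ and $\Li_3$ are linearly independent modulo elementary series. The genus zero potential of $X_0$ is $\Li_3$.

\begin{proposition}\label{prop:alg}
Let $g\ge1$, and let $A$ be a polynomial in the Hodge classes. Then $\sum_{d\ge1}Q^d\int_{[\Mb_g(X_0,d)]^{\vir}}A$ is elementary.
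\end{proposition}

\begin{proof}
The Gromov--Witten classes $\Omega_{g,n}$ of $X_0$, summed over $d\ge0$ with weight $Q^d$, form a semisimple cohomological field theory of rank two. By the Givental--Teleman formula \cite{Giv01,Tel}, $\Omega_{g,n}$ is a finite sum over stable graphs. Its coefficients are polynomials in the Taylor coefficients of a matrix $R(z)$ and in algebraic functions of $Q$ coming from the idempotents. The columns of $R(z)$, written in a flat basis and multiplied by suitable factors $e^{U_i/z}$, are formal solutions of the quantum differential equation.

That equation is equivalent to the hypergeometric equation satisfied by \eqref{J},
\[
z\theta\,(z\theta+s)J=Q\,(z\theta-x)(z\theta-y)J .
\]
It is solved by Euler's integral $\int t^{-y/z-1}(1-t)^{(s+y)/z}(1-Qt)^{x/z}dt$. The formal expansions of this integral at its two saddle points have the form $e^{U_i/z}\sum_ka_{ik}(Q)z^k$ with $a_{ik}$ algebraic. A formal solution with a given exponential factor is unique up to a series in $z$ with constant coefficients. So the coefficients of $R(z)$, and hence those of $\Omega_{g,n}$, are algebraic.

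By the divisor equation, applying $\theta$ to the series in question gives, up to a constant, the integral of $A$ against $\Omega_{g,1}$ evaluated on a divisor class.
\end{proof}

We need more precise information in degree one. Put
\[
N_g(h)=\int_{[\Mb_g(X_0,1)]^{\vir}}\sH_h .
\]
The moduli space is proper, so this is a polynomial in the weights. It involves only $h_1,\dots,h_g$, because $\ch_m(\mathbb E)=0$ for $m\ge2g$. Localization gives
\begin{equation}\label{VV}
\sum_{g\ge0}\lambda^{2g}N_g(h)=\prod_{v=0,\infty}\Bigl(1+\sum_{g\ge1}\lambda^{2g}V_g(w^v;\sH_h)\Bigr),
\end{equation}
where
\[
V_g(s,x,y;A)=\frac1s\int_{\Mb_{g,1}}\frac{\Lambda(s)\Lambda(x)\Lambda(y)\,A}{s-\psi_1}.
\]
In genus one, $V_1(s,x,y;1)=-(x+y)/24s$ and $V_1(s,x,y;\lambda_1)=xy/24s$.

Let $g\ge2$. The term without $\psi_1$ is pulled back from $\Mb_g$ and integrates to zero. For fixed $\epsilon$ and $y$, and $s\to\infty$, we therefore have
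\begin{equation}\label{large}
V_g(s,\epsilon-s,y;A)=(-1)^g(2g-2)\,s^{2g-3}\int_{\Mb_g}\Lambda(y)A+O(s^{2g-4}).
\end{equation}
We also recall from \cite{FP} that $\lambda_g^2=0$, that $\ch_{2g-1}(\mathbb E)$ is a nonzero multiple of $\lambda_g\lambda_{g-1}$, and that $\int_{\Mb_g}\lambda_g\lambda_{g-1}\lambda_{g-2}\ne0$. Thus
\begin{equation}\label{beta}
\int_{\Mb_g}\Lambda(y)\ch_{2g-1}(\mathbb E)=\beta_g\,y^2,\qquad \beta_g\ne0\quad(g\ge2).
\end{equation}

Put $n_1=0$ and $n_g=2g-3$ for $g\ge2$. This sequence is strictly increasing.

\begin{proposition}\label{prop:deg}
Restrict to the plane $x=0$, with coordinates $s$ and $\kappa$. For $g\ge1$, the polynomial $N_g(h)$ has degree at most $n_g$ in $s$. The polynomial $L_g=\partial N_g/\partial h_g|_{h=0}$ has degree exactly $n_g$ in $s$.
\end{proposition}

\begin{proof}
On this plane $w^0=(s,0,\kappa-s)$ and $w^\infty=(-s,s,\kappa)$. By \eqref{large} and the genus one formulas, $V_g=O(s^{n_g})$ at both vertices. Since $n_g+n_{g'}\le n_{g+g'}$, the first claim follows from \eqref{VV}.

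Only the terms of \eqref{VV} with all the genus at one vertex contribute to $L_g$. The vertex $0$ gives zero, since $\Lambda(0)\ch_{2g-1}(\mathbb E)=0$. For $g\ge2$, the vertex $\infty$ gives the leading term $\pm(2g-2)\beta_g\kappa^2s^{2g-3}$. For $g=1$ it gives $L_1=-\kappa/24$.
\end{proof}

\subsection{First-order deformations}

For $\delta\in\cD_N$, put
\[
\langle\delta\rangle=Z(X_0\,|\,\delta(X_0))\big/Z(X_0\,|\,1).
\]
If two insertions agree in orders less than $N$, then
\begin{equation}\label{first}
F^\Phi-F^{\Phi'}=\langle\Phi_N-\Phi'_N\rangle+(\text{terms of degree}>N\text{ in the weights}).
\end{equation}

The untwisted potential $F=\log Z(X_0\,|\,1)$ is independent of the weights. It is the sum of $u^{-2}\Li_3$ and a series with elementary coefficients. By the dilaton equation and \eqref{classical},
\begin{equation}\label{standard}
\langle\tau_1\rangle=u\,\partial_uF,\qquad
\langle\gamma\tau_0\rangle=\bar\gamma\,\theta F,\qquad
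\langle\tau_0^2\rangle=-\kappa\bigl(\theta^2F+(\theta F)^2\bigr).
\end{equation}
The series $\langle M_k\rangle$ is the connected potential with $\ch_{2k-1}(\mathbb E)$ inserted. It is $O(u^{2k-2})$, and its coefficients are elementary by Proposition \ref{prop:alg}.

Substitute $\tau_k=u^{-2}f_k$ in a nonzero $\delta$, and write the result as $u^m\sigma+O(u^{m+1})$ with $0\neq\sigma\in\CC[c_1,c_2,c_3][f_0,f_1,\dots]$. We call $\sigma$ the \emph{symbol} of $\delta$. Every connected correlator is $O(u^{-2})$, so products of genus zero one-point functions dominate. This gives
\begin{equation}\label{symbol}
\langle\delta\rangle=u^m\Delta_\sigma+O(u^{m+1}),\qquad
\Delta_\sigma=\frac{\sigma(w^0;f^0)}{sP}-\frac{\sigma(w^\infty;f^\infty)}{sP'} .
\end{equation}
For $M_k$ we have $m=-2$, and the symbol is a multiple of
\[
m_k=f_{2k}+\frac12\sum_{i+j=2k-2}(-1)^if_if_j .
\]
Since $\langle M_k\rangle$ has no pole in $u$, it follows that $\Delta_{m_k}=0$.

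Let $\partial$ stand for either of the derivations $\partial_x-\partial_s$ and $\partial_y-\partial_s$. A series is rigid when both annihilate it. Call $G\in\KK[[Q]]$ \emph{tame} if $\theta^2\partial G$ is algebraic for both. Rigid series are tame. So are the series with $\theta^2G$ algebraic, because $\partial$ preserves algebraic series. Thus the coefficients of $\langle M_k\rangle$ and of \eqref{standard} are tame.

\begin{proposition}\label{prop:symbol}
Let $\sigma\in\CC[c_1,c_2,c_3][f_0,f_1,\dots]$ vanish at $f=0$. If $\Delta_\sigma$ is tame, then
\begin{equation}\label{sigma}
\sigma=\sum_kh_km_k+\mu f_1+\gamma f_0+bf_0^2
\end{equation}
with $h_k,\mu,b\in\CC[\kappa]$ and $\gamma\in\CC[c_1,c_2,c_3]$. If instead $\theta^3\Delta_\sigma$ is algebraic, the same holds with $b=0$.
\end{proposition}

\begin{proof}
The series $\Delta_\sigma$ is a combination of admissible polylogarithms. Suppose that it is tame. By Proposition \ref{prop:Li} applied to $\partial\Delta_\sigma$, all its coefficients are rigid except possibly that of $\Li_2$.

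Let $r$ be the lowest polynomial degree of $\sigma$ in the $f_k$. Let $c\,f_{k_1}\cdots f_{k_r}$ be a term of this degree, and put $K=\sum_ik_i$. By \eqref{depth}, the depth $r$ part of $\Delta_\sigma$ is a polynomial in the algebraically independent series $\Li_2,\Li_3,\dots$. The coefficient of $\prod_i\Li_{k_i+2}$ in it is
\[
E=s^{K-1}\bigl[(-1)^Kc(w^0)P^{r-1}-c(w^\infty)P'^{\,r-1}\bigr].
\]
This is a polynomial even if $K=0$, since $w^0=w^\infty$ at $s=0$. Unless $(r,K)=(1,0)$, it is a polynomial in $\kappa$ alone. We consider the other values of $(r,K)$ in turn.

\emph{Case $r+K\ge3$.} At $x=0$ we have $P=0$ and $P'=s\kappa$, so $E$ is divisible by $s^{r+K-2}$ there. Hence $E=0$. The symmetric polynomial $C=c\,c_3^{r-1}$ then satisfies
\[
C(w^\infty)=(-1)^{r+K-1}C(w^0).
\]
By Proposition \ref{prop:reflect}, $C$ is a polynomial in $\kappa$. If $r\ge2$, it is also divisible by $c_3$, so $c=0$. If $r=1$, then $c\in\CC[\kappa]$, and $c=0$ when $K$ is odd.

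\emph{Case $(r,K)=(1,1)$.} Here $c(w^0)+c(w^\infty)=2\varphi(\kappa)$ for some polynomial $\varphi$. Proposition \ref{prop:reflect} applied to $c-\varphi$ gives $c=\varphi$.

\emph{Case $(r,K)=(2,0)$.} Setting $x=0$ shows that $E=-\kappa\varphi(\kappa)$ for a polynomial $\varphi$. Replacing $c$ by $c-\varphi$ makes $E$ zero. The argument of the first case then gives $c=\varphi$.

By the conclusions for $r=1$, we can remove the linear part of $\sigma$ by subtracting $\sum_kh_km_k+\mu f_1+\gamma f_0$. Tameness is preserved, because
\[
\Delta_{m_k}=0,\qquad \Delta_{f_1}=-2\Li_3,\qquad \Delta_{\gamma f_0}=\bar\gamma\Li_2 .
\]
The quadratic part of the remainder is $bf_0^2$ with $b\in\CC[\kappa]$. It can be removed too, since $\Delta_{f_0^2}=-\kappa\Li_2^2$ is rigid. By the first case, nothing is left. This proves \eqref{sigma}.

Suppose now that $\theta^3\Delta_\sigma$ is algebraic. Proposition \ref{prop:Li} applied to $\theta\Delta_\sigma$ gives $\Delta_\sigma\in\KK\Li_2+\KK\Li_3$. The weight three part of $\Delta_\sigma$ comes only from the term $cf_1$ of $\sigma$. By \eqref{low}, it equals
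\[
-\bigl(c(w^0)+c(w^\infty)\bigr)\Li_3-\kappa\,\bar c\,\Li_{2,1}.
\]
So $\bar c=0$, and $c\in\CC[\kappa]$ by Proposition \ref{prop:reflect}. Hence $\Delta_\sigma$ is tame and \eqref{sigma} holds. Finally $b=0$, because $\Li_2^2$ does not occur in $\Delta_\sigma$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\delta\in\cD_N$. In the following, $h_k,\mu,\alpha,a,b\in\kk[\kappa]$ and $\gamma\in\kk[c_1,c_2,c_3]$.
\begin{enumerate}
\item[(i)] If $\theta^3\langle\delta\rangle$ has algebraic coefficients, then $\delta=\sum_kh_kM_k+\mu\tau_1+\gamma\tau_0$.
\item[(ii)] If $\langle\delta\rangle$ is rigid, then $\delta=h_1M_1+\mu\tau_1+(\alpha+a\,c_2)\tau_0+b\tau_0^2$.
\item[(iii)] If $\langle\delta\rangle=0$, then $\delta=\alpha\tau_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\langle\delta\rangle$ has tame coefficients. By \eqref{symbol} and Proposition \ref{prop:symbol}, the symbol of $\delta$ has the form \eqref{sigma}. Subtract the corresponding combination of $M_k$, $\tau_1$, $\gamma\tau_0$ and $\tau_0^2$, with the appropriate powers of $u$. This raises the exponent $m$ in \eqref{symbol} and preserves tameness. As $\cD_N$ has finite dimension over $\kk$, the process converges $u$-adically. We obtain
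\begin{equation}\label{delta}
\delta=\sum_kh_kM_k+\mu\tau_1+\gamma\tau_0+b\tau_0^2 .
\end{equation}
Under the hypothesis of (i) the same process applies, using the second part of Proposition \ref{prop:symbol}, and $\tau_0^2$ never occurs. This proves (i).

Next we make an observation about a finite sum $\sum_kh_k\langle M_k\rangle$ in which some $h_k$ is nonzero. Take the coefficient of $Q$, restrict to $x=0$, and look at the lowest power of $u$ occurring in any summand. Its coefficient is a nontrivial $\CC[\kappa]$-linear combination of those $L_k$ for which $h_k\ne0$. By Proposition \ref{prop:deg} it is nonzero. If $h_1=0$, it has positive degree in $s$.

In case (ii), $\delta$ has the form \eqref{delta}. The series $\langle\tau_1\rangle$ and $\langle\tau_0^2\rangle$ are rigid. So is $\langle M_1\rangle$: it is linear in the weights and invariant under $x\leftrightarrow y$ and $w^0\leftrightarrow w^\infty$, hence a multiple of $\kappa$. Therefore
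\[
(\partial\bar\gamma)\,\theta F+\sum_{k\ge2}h_k\,\partial\langle M_k\rangle=0 .
\]
Modulo elementary series the left side is $u^{-2}(\partial\bar\gamma)\Li_2$. So $\bar\gamma\in\kk[\kappa]$. Proposition \ref{prop:reflect} applied to $\kappa\gamma-\bar\gamma c_2$ now gives $\gamma=\alpha+a\,c_2$. The observation gives $h_k=0$ for $k\ge2$.

In case (iii), start from (i). The coefficients of $\Li_3$ and $\Li_2$ modulo elementary series give $\mu=0$ and $\bar\gamma=0$. Thus $\gamma\in\kk[\kappa]$, and the observation gives $h_k=0$ for all $k$.
\end{proof}

\section{Proof of Theorems \ref{thm:test} and \ref{thm:flop}}

\subsection{Proof of Theorem \ref{thm:test}}

Let $\alpha\in\kk\,\kappa^{N+1}$. By the string equation, the flow
\[
\frac{d\Phi}{dr}=\alpha\Bigl(\tau_0-\sum_{l\ge1}\tau_{l-1}\frac{\partial\Phi}{\partial\tau_l}\Bigr)
\]
does not change $Z^\Phi(X)$ for any $X$. There are no unstable terms, since no connected component is contracted. At time $1$ the flow adds $\alpha\tau_0$ to $\Phi_N$ and leaves the lower orders unchanged.

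Suppose that $F^\Phi=F^{\Phi'}$, and that $\Phi$ and $\Phi'$ agree in orders less than $N$. By \eqref{first} and Proposition \ref{prop:linear} (iii), $\Phi'_N-\Phi_N=\alpha\tau_0$. Applying the flow to $\Phi$, we arrange agreement in order $N$ as well. By induction, $Z^\Phi(X)$ and $Z^{\Phi'}(X)$ agree in every degree. \qed

\begin{remark}\label{rem:unique}
The series $Z(X_0;\lambda,h,\gamma,b)$ determines $\lambda$, $h$ and $b$, and determines $\gamma$ modulo $\kk[[\kappa]]$. To see this, normalize $\gamma$ to vanish at $c_2=c_3=0$. Then apply \eqref{Philin}, \eqref{first} and Proposition \ref{prop:linear} (iii) at the lowest order where two sets of parameters differ.
\end{remark}

\subsection{Proof of Theorem \ref{thm:flop}}

By \eqref{classical}, $\log Z(X_0;\lambda,h,\gamma,0)$ is obtained from the potential twisted by $\sH_h$ through the substitution $Q\mapsto e^{\bar\gamma}Q$. Proposition \ref{prop:alg} therefore gives
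\begin{equation}\label{modelF}
\log Z(X_0;\lambda,h,\gamma,0)=\lambda^{-2}\bigl(\Li_3+\bar\gamma\Li_2\bigr)+\cdots,
\end{equation}
where the omitted series has elementary coefficients. Hence (ii) implies (i).

Assume (i). We construct $\lambda,h,\gamma$ with $\Phi=\Phi(\lambda,h,\gamma,0)$, order by order. Suppose that the two sides agree in orders less than $N$, and let $\delta$ be their difference in order $N$. By \eqref{first} and \eqref{modelF}, the coefficients of $\theta^3\langle\delta\rangle$ are algebraic. So $\delta$ has the form given in Proposition \ref{prop:linear} (i). By \eqref{Philin}, it can be absorbed into the order $N$ terms of $h$, $\mu$ and $\gamma$, with no effect on lower orders. This completes the induction. \qed

\section{Proof of Theorem \ref{thm:rigid}}

\subsection{The Hodge class of the $K$-theoretic theory}

\begin{theorem}\label{thm:K}
Put $\varepsilon_\pm=\pm i-\kappa/2$, $\nu=1/(\varepsilon_+\varepsilon_-)$ and $\lambda=u\sqrt{1+\kappa^2/4}$. Then, for every $X$,
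\[
Z^K(X)=Z(X;\lambda,h(\nu),0,0).
\]
\end{theorem}

Since $\lambda^2=u^2\varepsilon_+\varepsilon_-$, the right side is the Gromov--Witten partition function of $X\times\CC^2$ with weights $\varepsilon_\pm$ on $\CC^2$.

\begin{proof}
The series \eqref{FK} is the sum of $u^{-2}(1+\kappa^2/4)^{-1}\Li_3$ and a series with elementary coefficients. By Theorem \ref{thm:flop}, $Z^K(X)=Z(X;\lambda,h,\gamma,0)$ for some parameters. Comparison with \eqref{modelF} shows that $\lambda$ has the stated value and that $\bar\gamma=0$. By Proposition \ref{prop:reflect}, $\gamma$ is a function of $\kappa$, so it can be dropped.

It remains to show that $h=h(\nu)$. We use only the coefficient of $Q$:
\begin{equation}\label{degone}
\sum_{g\ge0}\lambda^{2g}N_g(h)=\frac{\lambda^2}{2\,(\cosh(u\kappa/2)-\cos u)}
=\prod_\pm\frac{u\varepsilon_\pm/2}{\sinh(u\varepsilon_\pm/2)} .
\end{equation}

\emph{Step 1: the $h_k$ have no poles in $u$.} Write $h_k=\sum_Dh_{k,D}\,\kappa^{D-2k+1}$ with $h_{k,D}\in\kk$. Suppose that $h_{k,D'}\in\CC[[u]]$ for all $D'<D$. Take the part of \eqref{degone} of degree $D$ in the weights, and restrict it to $x=0$. For each $j$ with $2j-1\le D$, extract the coefficient of $s^{n_j}$. This gives a square linear system
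\[
\sum_{2k-1\le D}A_{jk}\,h_{k,D}=C_j .
\]
By Proposition \ref{prop:deg}, only genera $g\ge j$ contribute to the $j$-th equation. The right side of \eqref{degone} is $1+O(u^2)$ and is independent of $s$, so it enters only for $j=1$. Hence $C_j\in u^{2j}\CC[[u]]$.

Moreover, $h_k$ occurs only in genera $g\ge k$. So $A_{jk}\in u^{2\max(j,k)}\CC[[u]]$. The coefficient of $u^{2j}$ in $A_{jj}$ is nonzero, again by Proposition \ref{prop:deg}. After the $j$-th equation is divided by $u^{2j}$, the matrix is triangular and invertible modulo $u$. Thus $h_{k,D}\in\CC[[u]]$.

Each power of $u$ in \eqref{degone} now involves finitely many genera. Its coefficient is a polynomial in $s$ and $x$ over $\CC[[\kappa]]$. We may therefore specialize to
\begin{equation}\label{plane}
x=-\varepsilon_+,\qquad\text{that is,}\qquad y+s=-\varepsilon_- .
\end{equation}

\emph{Step 2: $h(\nu)$ also satisfies \eqref{degone} on \eqref{plane}.} The use of such a specialization is taken from \cite{BS,Sch}. Mumford's relation $\Lambda(w)\Lambda(-w)=(-1)^gw^{2g}$ removes two of the five Hodge classes at each vertex. For any polynomial $A$ in the Hodge classes, it gives
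\begin{equation}\label{mumford}
\begin{aligned}
V_g\bigl(w^0;\Lambda(\varepsilon_+)\Lambda(\varepsilon_-)A\bigr)&=(-1)^g\varepsilon_+^{2g}\,V_g(s,-\varepsilon_--s,\varepsilon_-;A),\\
V_g\bigl(w^\infty;\Lambda(\varepsilon_+)\Lambda(\varepsilon_-)A\bigr)&=(-1)^g\varepsilon_-^{2g}\,V_g(-s,s-\varepsilon_+,\varepsilon_+;A).
\end{aligned}
\end{equation}
The weights on the right have sum zero. For such weights $w$, the degree one case of the Mari\~no--Vafa formula \cite{LLZ,OP} states that
\[
1+\sum_{g\ge1}t^{2g}V_g(w;1)=\frac{t/2}{\sin(t/2)} .
\]
Together with \eqref{VV} and \eqref{quint}, this proves the claim.

\emph{Step 3: comparison.} Suppose that $\eta=h-h(\nu)$ is nonzero. Let $o_k\ge0$ be the order of vanishing of $\eta_k$ in $u$, and put $m=\min_k(o_k+2k)$. By Steps 1 and 2, the series
\[
\sum_gu^{2g}\int_{[\Mb_g(X_0,1)]^{\vir}}\Lambda(\varepsilon_+)\Lambda(\varepsilon_-)\,(\sH_\eta-1)
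\]
vanishes on \eqref{plane}. Consider its coefficient of $u^m$.

A term containing $\eta_k\eta_l$ with $k\ge l$ has genus at least $k$. It can reach $u^m$ only if the genus is $k$, $o_k+2k=m$ and $o_l=0$. Minimality of $m$ then forces $l=k$, and the term vanishes because $\ch_{2k-1}(\mathbb E)^2=0$ in genus $k$. So the coefficient of $u^m$ is a nontrivial finite $\CC[[\kappa]]$-linear combination of the polynomials
\[
L'_k=\int_{[\Mb_k(X_0,1)]^{\vir}}\Lambda(\varepsilon_+)\Lambda(\varepsilon_-)\ch_{2k-1}(\mathbb E).
\]

We have $L'_1=-\varepsilon_+\varepsilon_-\kappa/24$. For $k\ge2$, formulas \eqref{mumford}, \eqref{large} and \eqref{beta} give, on \eqref{plane},
\[
L'_k=(2k-2)\,\beta_k\,\bigl(\varepsilon_+^{2k}\varepsilon_-^2-\varepsilon_-^{2k}\varepsilon_+^2\bigr)\,s^{2k-3}+O(s^{2k-4}).
\]
The leading coefficient is a nonzero polynomial in $\kappa$. So the $L'_k$ have distinct degrees in $s$ and are linearly independent. This contradiction shows that $h=h(\nu)$.
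\end{proof}

\begin{proposition}\label{prop:conifold}
For independent variables $\lambda$ and $\nu$,
\[
\sum_g\lambda^{2g-2}\int_{[\Mb_g(X_0,d)]^{\vir}}\sH_{h(\nu)}
=\frac1{2d\Bigl(\cosh\bigl(d\lambda\kappa\sqrt\nu/2\bigr)-\cos\bigl(d\lambda\sqrt{1-\nu\kappa^2/4}\,\bigr)\Bigr)} .
\]
In particular, $Z(X_0;\lambda,h(\nu),a\,c_2,b)$ is rigid for all parameters as in Theorem \ref{thm:rigid} (ii).
\end{proposition}

\begin{proof}
On each side, the coefficient of $\lambda^{2g-2}$ is a polynomial in $\nu,s,x,y$. It is homogeneous of degree zero if $\deg\nu=-2$. By Theorem \ref{thm:K} and \eqref{FK}, the two sides agree when $\nu\,(1+\kappa^2/4)=1$. By scaling, they agree on a dense set, and hence everywhere. By \eqref{classical}, the parameters $a$ and $b$ act on the partition function through the operator $\exp(a\kappa\theta-b\kappa\theta^2)$, which preserves rigidity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

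Proposition \ref{prop:conifold} shows that (ii) implies (i). Proposition \ref{prop:hodge} shows that all the parameters in (ii) come from refinements.

Let $\Phi$ be a refinement with $F^\Phi$ rigid. We construct $\lambda,\nu,a,b$ and $\alpha\in\kappa^2\kk[[\kappa]]$ such that
\begin{equation}\label{goal}
\Phi=\Phi(\lambda,h(\nu),\alpha+a\,c_2,b).
\end{equation}
This suffices, since $\alpha$ does not affect \eqref{model}.

Suppose that \eqref{goal} holds in orders less than $N$, and let $\delta$ be the difference of the two sides in order $N$. Both sides have rigid conifold potentials, so $\langle\delta\rangle$ is rigid by \eqref{first}. Proposition \ref{prop:linear} (ii) gives
\[
\delta=\kappa^{N-1}\bigl(r_1M_1+r_2c_2\tau_0+r_3\tau_0^2\bigr)+r_4\kappa^N\tau_1+r_5\kappa^{N+1}\tau_0,\qquad r_i\in\kk .
\]
Both sides of \eqref{goal} are refinements, so $\kappa$ divides $\delta$. For $N=1$ this forces $r_1=r_2=r_3=0$.

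Now add $r_1\kappa^{N-2}$ to $\nu$, $r_2\kappa^{N-1}$ to $a$, $r_3\kappa^{N-1}$ to $b$, $r_4\kappa^N$ to $\mu$, and $r_5\kappa^{N+1}$ to $\alpha$. The parameters stay in the required rings. The series $h_1(\nu)=\kappa\nu$ changes by $r_1\kappa^{N-1}$. For $k\ge2$, the series $h_k(\nu)$ changes by a multiple of $\kappa^{N-1}$, which has order at least $N+2$. By \eqref{Philin}, the equality \eqref{goal} now holds through order $N$. The theorem follows by induction. \qed

\paragraph{\it Proof of Corollary \ref{cor}.}
The twist is $\sH_h$ with $h_k=-(2k-2)!\sum_j\varepsilon_j^{1-2k}$. These series are divisible by $\kappa$, so the twist comes from a refinement. Opposite pairs do not contribute to $h$. Hence the stated condition is sufficient by Proposition \ref{prop:conifold}.

Conversely, if the twist is rigid, then $h=h(\nu)$ for some $\nu$, by Theorem \ref{thm:rigid} and Remark \ref{rem:unique}. So the $1/\varepsilon_j$ have the same odd power sums as the two roots of $\xi^2+\nu\kappa\xi+\nu$. In characteristic zero, the odd power sums determine a finite multiset up to zeros and opposite pairs. If $\nu=0$, both roots vanish and no weight remains. Otherwise the roots are nonzero and not opposite, and their reciprocals have sum $-\kappa$. \qed

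\end{document}
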